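\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\abar}{\underline{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newtheorem{Ass}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\title{When Do Higher Interest Rates Raise Consumption?\\ Wealth Thresholds with Income Risk and General Utility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a household with constant income and a borrowing limit, Roulleau-Pasdeloup (2026b) solves for consumption under CARA utility. He also shows that, under CARA utility or CRRA utility with risk aversion above one, a higher interest rate raises consumption exactly above a wealth threshold. I extend the formula to HARA utility with nondecreasing risk tolerance and find the necessary and sufficient condition on utility for a threshold. I then let income follow any finite Markov chain. When the elasticity of intertemporal substitution of the rich is bounded below one, consumption rises with the interest rate above an explicit wealth level that does not depend on the transition rates. For CARA utility I find the best such level. The threshold remains unique under small risk, uniformly in the transition rates. It is not unique in general: with symmetric two-state income the response can change sign three times.
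\end{abstract}

\section{Introduction}

Which households spend more when interest rates go up? In the Norwegian data of Holm, Paul and Tischbirek (2021), it is those with the most liquid wealth. Roulleau-Pasdeloup (2026b), henceforth RP, gives an analytical account of this fact. With constant income and constant absolute risk aversion (CARA), he writes consumption in terms of the Lambert W function and shows that its derivative in the interest rate changes sign once as wealth grows. He obtains the same sign pattern under constant relative risk aversion (CRRA) with coefficient $\gamma>1$. Under income risk, he expands the two-state CARA model to first order, assuming analyticity, and signs the correction at the two ends of the wealth range. Whether a threshold exists under risk is left open.

This paper settles that question and removes the restriction to CARA and CRRA utility. I begin with constant income $y$. Theorem \ref{t1} gives an explicit consumption function that nests RP's formula and covers CRRA utility. Theorem \ref{t2} shows that the threshold property holds at all interest rates if and only if $(c-y)u'(c)$ is quasi-concave.

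The main results concern risky income and use no expansion. Theorem \ref{t3} gives an explicit wealth level above which a rate increase raises consumption, however large or persistent the risk. Theorem \ref{t4} finds the best such level under CARA utility. If the range of income $\Delta$ is at most $1/\gamma$, that level is
\[
\frac{\rho}{\gamma r^2}+\frac{\Delta}{e\,r},
\]
where $\rho$ is the discount rate and the first term is RP's unconstrained threshold.

One would most like to know that the response still changes sign only once. Theorem \ref{t5} proves this when risk is small. Theorem \ref{t6} shows that it is false in general, already for RP's own two-state process, under CARA utility and under every CRRA utility with $\gamma>1$.

\textbf{Related literature}---Describing consumption through the time left until the constraint binds goes back to Helpman (1981). Park (2006), Holm (2018) and Fischer (2026) give implicit solutions in continuous time. Roulleau-Pasdeloup (2026a) makes the CRRA solution explicit at $r=0$ and approximates it for $r>0$. The inversion that I use is the classical series of Lambert and Euler (see Corless et al., 1996). Without a borrowing limit, CARA consumption is linear in wealth even under risk (Caballero, 1990; Toda, 2017), and the extremal examples for Theorem \ref{t4} approach that case.

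Under income risk, Lehrer and Light (2018) and Achdou et al.\ (2022) show that consumption falls with the interest rate when the substitution effect dominates. I study the opposite case. Auclert (2019), Farhi, Olivi and Werning (2022) and Flynn, Schmidt and Toda (2022) express consumption responses through endogenous sufficient statistics. Equation \eqref{dcdr} below is a decomposition of that type, while the conditions in Theorems \ref{t2} to \ref{t5} involve only primitives.

Section 2 sets up the model and solves it with constant income. Section 3 signs the response to interest rates. Section 4 asks whether the threshold is unique under risk, and Section 5 concludes.

\section{An explicit consumption function beyond CARA}

\subsection{Preferences and income}

The household solves
\[
V_z(a)=\sup\ \mathbb E\int_0^\infty e^{-\rho t}u(c_t)\,dt
\quad\text{s.t.}\quad \dot a_t=ra_t+y_{z_t}-c_t,\quad c_t\ge0,\quad a_t\ge\abar,
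\]
starting from $(a,z)$. The state $z_t$ is a Markov chain on $\{1,\dots,n\}$, not necessarily irreducible, with generator $(\Lambda f)_z=\sum_{j\ne z}\lambda_{zj}(f_j-f_z)$. The lowest and highest incomes are $y_L$ and $y_H$. Write
\[
\Delta=y_H-y_L,\qquad \delta=\rho-r,\qquad \tau=-u'/u'',\qquad I=(u')^{-1}.
\]
Thus $\tau$ is risk tolerance and $\tau(c)/c$ is the elasticity of intertemporal substitution (EIS). The first assumption holds throughout. The second is imposed only where stated.

\begin{Ass}\label{a1}
The function $u$ is $C^3$ on $(0,\infty)$, with $u'>0>u''$ and $u'(\infty)=0$. The borrowing limit satisfies $\abar\le0$. Every interest rate considered satisfies $0<r<\rho$ and $y_L+r\abar>0$.
\end{Ass}

\begin{Ass}\label{a2}
There are constants $\tau_0$ and $\alpha\in[0,1)$ such that $\tau(c)\le\tau_0+\alpha c$ for all $c>0$.
\end{Ass}

CARA utility has $(\tau_0,\alpha)=(1/\gamma,0)$ and CRRA utility has $(\tau_0,\alpha)=(0,1/\gamma)$. The proofs use Assumption \ref{a2} only for $c$ bounded away from zero, so it amounts to $\limsup_{c\to\infty}\tau(c)/c<1$.

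The value function is $C^1$ (Lemma \ref{l1}) and solves
\begin{equation}\label{hjb}
\rho V_z=\max_{c\ge0}\{u(c)+V_z'\cdot(ra+y_z-c)\}+(\Lambda V)_z .
\end{equation}
The consumption function is the maximizer $c_z=I(V_z')$. I compare $r$ with a higher rate $\tilde r=r+\eps$ and mark objects at the higher rate with a tilde. A function of wealth \emph{has a threshold} $\overline a\in(\abar,\infty]$ if it is negative on $(\abar,\overline a)$ and positive on $(\overline a,\infty)$.

\subsection{The solution with constant income}

For $c\ge y+r\abar$, let $c_t=I(u'(c)e^{\delta t})$ be the Euler path from $c$, and let $T$ be the time at which it reaches $y+r\abar$.

\begin{theorem}\label{t1}
Let income be a constant $y$.

(i) The household consumes $c$ at wealth $\mathcal A(c,r)=\abar e^{-rT}+\int_0^Te^{-rt}(c_t-y)\,dt$. For $T>0$, its response at that wealth is
\begin{equation}\label{dcdr}
\frac{\p c}{\p r}=\frac{\tau(c)\,N}{\int_0^Te^{-rt}\tau(c_t)\,dt},\qquad
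N=\abar Te^{-rT}+\int_0^Tte^{-rt}\,[c_t-y-\tau(c_t)]\,dt .
\end{equation}

(ii) Suppose that utility has hyperbolic absolute risk aversion (HARA), $\tau(c)=\tau_0+\alpha c$, with any $\alpha\ge0$. Let $\theta=\alpha\delta/(r+\alpha\delta)$. Then for all $a\ge\abar$,
\begin{equation}\label{hara}
c(a)=ra+y+\frac{\delta}{r}\,\tau(ra+y)\,(1-w),\qquad
w=\sum_{k\ge1}\frac{\xi^k}{k!}\prod_{i=2}^k(k-i\theta),
\end{equation}
where
\[
\xi=(1-\theta)^{\frac{1-\theta}{\theta}}\Big[\frac{\tau(r\abar+y)}{\tau(ra+y)}\Big]^{1/\theta}\ \text{ if }\alpha>0,\qquad
\xi=e^{-1-r^2(a-\abar)/(\delta\tau_0)}\ \text{ if }\alpha=0 .
\]
\end{theorem}
\begin{proof}See Appendix \ref{pB}.\end{proof}

When $\alpha=0$ the series equals $-W_0(-\xi)$, and \eqref{hara} is RP's Theorem 1. When $\tau_0=0$ it solves the CRRA equation that his Proposition 6 leaves implicit. In every case $w$ is the share of the unconstrained household's dissaving that the borrowing limit removes.

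\section{Consumption and interest rates}

\subsection{A constant-income benchmark}

In \eqref{dcdr}, consumption financed out of assets, $c_t-y$, carries the income effect, and $\tau(c_t)$ carries the substitution effect. There is a threshold when the ranking of the two reverses at most once.

\begin{theorem}\label{t2}
Let income be a constant $y$. The following are equivalent.
\begin{enumerate}
\item[(a)] The function $(c-y)u'(c)$ is quasi-concave on $[y,\infty)$.
\item[(b)] The response $\tilde c-c$ has a threshold for all $\abar$ and all $r<\tilde r$.
\item[(c)] The derivative $\p c/\p r$ has a threshold for all $\abar$ and all $r$.
\end{enumerate}
The thresholds are then positive, and they are finite under Assumption \ref{a2}.
\end{theorem}
\begin{proof}See Appendix \ref{pC}.\end{proof}

The derivative of $(c-y)u'(c)$ is $u''(c)[c-y-\tau(c)]$. So (a) says that $c-y-\tau(c)$ never passes from a positive to a negative value. It holds if the EIS is nonincreasing, if $\tau'\le1$, or if $\tau$ is concave. RP's CARA and CRRA thresholds are special cases.

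\subsection{Crowding in with income risk}

Under risk I have no formula for consumption. Instead I compare the two consumption functions after rescaling wealth.

\begin{theorem}\label{t3}
Let Assumption \ref{a2} hold and define
\[
A=\frac{\rho\,(\tau_0+\alpha y_H)}{(1-\alpha)\,r\tilde r}+\frac{\Delta}{\tilde r},\qquad
\mu=\frac{r+\alpha\delta}{\tilde r+\alpha\tilde\delta}\in(0,1).
\]
For every income chain, every state $z$ and every $a\ge\abar$,
\[
\tilde c_z\big(\mu a+(1-\mu)A\big)\ge c_z(a).
\]
In particular, $\tilde c_z(a)>c_z(a)$ whenever $a>A$.
\end{theorem}
\begin{proof}See Appendix \ref{pD}.\end{proof}

Neither the transition rates nor the borrowing limit enter $A$. Under CRRA utility with $\gamma>1$, consumption is crowded in once wealth exceeds $\rho y_H/[(\gamma-1)r\tilde r]+\Delta/\tilde r$. For HARA utility and $\Delta=0$, the level $A$ is exactly the threshold of an unconstrained household, as one sees by setting $w=0$ in \eqref{hara}.

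\subsection{The best bound under CARA utility}

Define $\Psi(x)=x/e$ for $0\le x\le1$. For $x>1$, define
\[
\Psi(x)=\beta e^{-1/\beta},\quad\text{where $\beta>1$ solves }\ \beta+\ln(\beta^2-\beta+1)=x .
\]

\begin{theorem}\label{t4}
Let $u(c)=-e^{-\gamma c}/\gamma$ and
\[
A^*(r)=\frac{\rho}{\gamma r^2}+\frac{\Psi(\gamma\Delta)}{\gamma r}.
\]
(i) For every income chain with range $\Delta$, every borrowing limit and every $(a,z)$,
\[
\tilde c_z(a)-c_z(a)\ge\int_r^{\tilde r}[a-A^*(q)]\,dq .
\]
Hence $\p c_z/\p r\ge a-A^*(r)$ wherever the derivative exists.

(ii) Let $\Delta\ge0$ and $a<A^*(r)$. For every $\tilde r>r$ close enough to $r$, there are an income chain with range $\Delta$, a borrowing limit and a state $z$ such that $\tilde c_z(a)<c_z(a)$.
\end{theorem}
\begin{proof}See Appendix \ref{pE}.\end{proof}

RP's Proposition 2 bounds the response from below by $a-\rho/(\gamma r^2)$ when income is constant. Theorem \ref{t4} gives the exact amount by which income fluctuations can lower that bound. In his calibration ($r=0.04$, $\rho=0.08$, $\gamma=2$), a range $\Delta=0.5$ moves the critical wealth from $25$ to about $29.6$. When $\gamma\Delta\le1$, the worst case is a raise expected $1/r$ years ahead. For a larger range, it is a fixed delay followed by an exponentially distributed wait for the raise.

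\section{Is the threshold unique under risk?}

\subsection{Small risk}

\begin{theorem}\label{t5}
Let Assumption \ref{a2} hold and let $(c-y)u'(c)$ be quasi-concave on $[y,\infty)$. Fix $n$, $\abar$ and $0<r_0<r_1<\rho$ with $y+r_1\abar>0$. There is $\sigma_0>0$ with the following property. For every $n$-state chain with $\max_z|y_z-y|\le\sigma_0$, whatever its transition rates, and for all $r_0\le r<\tilde r\le r_1$, each response $\tilde c_z-c_z$ has a finite positive threshold.
\end{theorem}
\begin{proof}See Appendix \ref{pF}.\end{proof}

For $n=2$ and CARA utility, this is the threshold left open in RP's Section 4.1, and no analyticity is assumed. The same $\sigma_0$ works for arbitrarily fast switching and arbitrarily small rate increases.

\subsection{Large risk and many states}

The next theorem shows that $\sigma_0$ cannot be dispensed with, and that it cannot be chosen independently of $n$.

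\begin{theorem}\label{t6}
(i) Let utility be CARA, or CRRA with $\gamma>1$, and let $0<r<r_1<\rho$. There are $y>\sigma>0$, $\lambda>0$ and $\abar<0$ such that the following holds when income switches between $y-\sigma$ and $y+\sigma$ at rate $\lambda$. For every $\tilde r\in(r,r_1]$, the response in the low state takes the signs $-,+,-,+$ at four increasing wealth levels. Each of the four values exceeds a fixed positive multiple of $\eps$ in absolute value. There is also an example with $\abar=0$ and signs $+,-,+$.

(ii) Let Assumption \ref{a2} hold. Fix $y$, $\abar$, $r$, any $\sigma>0$ and any integer $k$. For every $\tilde r>r$ close enough to $r$, there is a finite chain with incomes in $[y-\sigma,y]$ whose response in some state changes sign at least $k$ times.
\end{theorem}
\begin{proof}See Appendix \ref{pG}.\end{proof}

In part (i), a low-income household near the constraint lives mostly off a small buffer. Its marginal utility is very high, so the interest on that buffer is valuable and the income effect dominates. With somewhat more wealth, short spells of low income no longer matter. The household then behaves as if it earned $y$ for sure, and the substitution effect dominates. At high wealth the income effect dominates again.

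\section{Conclusion}

Crowding in among the rich holds for every finite Markov income process and every utility function with $\limsup_{c\to\infty}\tau(c)/c<1$. A single threshold requires more. With constant income it is equivalent to a quasi-concavity condition. It survives small risk, and it can fail under large risk even with standard preferences. I have not determined the best bound in Theorem \ref{t3} outside the CARA case, and the proof of Theorem \ref{t5} gives no numerical value for $\sigma_0$.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Achdou, Y., J. Han, J.-M. Lasry, P.-L. Lions and B. Moll (2022). Income and wealth distribution in macroeconomics: A continuous-time approach. \emph{Review of Economic Studies} 89, 45--86.

Auclert, A. (2019). Monetary policy and the redistribution channel. \emph{American Economic Review} 109, 2333--2367.

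Caballero, R. (1990). Consumption puzzles and precautionary savings. \emph{Journal of Monetary Economics} 25, 113--136.

Corless, R., G. Gonnet, D. Hare, D. Jeffrey and D. Knuth (1996). On the Lambert W function. \emph{Advances in Computational Mathematics} 5, 329--359.

de Simon, L. (1964). Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine. \emph{Rend. Sem. Mat. Univ. Padova} 34, 205--223.

Dmitriev, N. and E. Dynkin (1946). On characteristic roots of stochastic matrices. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 10, 167--184.

Farhi, E., A. Olivi and I. Werning (2022). Price theory for incomplete markets. NBER Working Paper 30037.

Fischer, T. (2026). Concave consumption functions: A closed-form characterization. SSRN 4735352.

Flynn, J., L. Schmidt and A. A. Toda (2022). Robust comparative statics for the elasticity of intertemporal substitution. arXiv:2201.10673.

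Helpman, E. (1981). Optimal spending and money holdings in the presence of liquidity constraints. \emph{Econometrica} 49, 1559--1570.

H\"ofer, F. (2025). Stationary heterogeneous-agent models in continuous time. arXiv:2510.26065.

Holm, M. (2018). Consumption with liquidity constraints: An analytical characterization. \emph{Economics Letters} 167, 40--42.

Holm, M., P. Paul and A. Tischbirek (2021). The transmission of monetary policy under the microscope. \emph{Journal of Political Economy} 129, 2861--2904.

Lehrer, E. and B. Light (2018). The effect of interest rates on consumption in an income fluctuation problem. \emph{Journal of Economic Dynamics and Control} 94, 63--71.

Park, M.-H. (2006). An analytical solution to the inverse consumption function with liquidity constraints. \emph{Economics Letters} 92, 389--394.

Roulleau-Pasdeloup, J. (2026a). Explicit consumption functions with borrowing constraints: A continuous-time approach. \emph{Journal of Monetary Economics}, 103919.

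Roulleau-Pasdeloup, J. (2026b). The response of consumption to interest rates with borrowing constraints: An analytical approach. arXiv:2609.09888.

Soner, H. M. (1986). Optimal control with state-space constraint II. \emph{SIAM Journal on Control and Optimization} 24, 1110--1122.

Toda, A. A. (2017). Huggett economies with multiple stationary equilibria. \emph{Journal of Economic Dynamics and Control} 84, 77--90.
\par}

\appendix

\section{Preliminary lemmas}\label{pA}

Write $m_z=V_z'$, $s_z=ra+y_z-c_z$, $S_z=-s_z$ and $E=(\delta-\Lambda)m$. State subscripts are often dropped. Note that
\begin{equation}\label{EE}
\tilde E-E=(\tilde\delta-\Lambda)(\tilde m-m)-\eps m .
\end{equation}
The first lemma follows the constrained viscosity approach of Soner (1986). See Achdou et al.\ (2022) and H\"ofer (2025) for its use in this model.

\begin{lemma}\label{l1}
Each $V_z$ is concave and $C^1$ on $[\abar,\infty)$ and solves \eqref{hjb}. Moreover $s_z(\abar)\ge0$ and $c_z(a)\ge ra+y_L$. Near any point where $s_z\ne0$, $m_z$ is $C^1$ and $s_zm_z'=E_z$. Where $s_z=0$, one has $E_z\ge0$, with equality if $a>\abar$.
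\end{lemma}

\begin{proof}
The value is finite, because consuming $y_L+r\abar$ is feasible, $u$ lies below an affine function, and the present value of consumption is bounded. It is strictly increasing and concave. It is continuous at $\abar$, because wealth can be raised by $h$ in time $O(h)$ while consuming $(y_L+r\abar)/2$.

Let $H(a,p)=\max_{c\ge0}\{u(c)+p(ra+y_z-c)\}$, and set $I(p)=0$ for $p\ge u'(0)$. For $p>0$, $H$ is $C^1$ and convex in $p$. It tends to infinity with $p$, and $H_p=ra+y_z-I(p)$ vanishes at exactly one $p$. Apply dynamic programming over a short interval, stopped at the first income switch. Bounding $V_z$ by a supporting line gives
\[
\rho V_z(a)-(\Lambda V)_z(a)\le H(a,p)\quad\text{for every supergradient $p$ of $V_z$ at }a\ge\abar .
\]
Constant controls give the reverse inequality at interior points of differentiability. By continuity, equality holds at all one-sided derivatives, and $V_z'(\abar)$ is finite. At a kink, the convex function $H(a,\cdot)$ would be constant between the one-sided derivatives, which is impossible. So $V_z$ is $C^1$. At $\abar$ every $p\ge m_z(\abar)$ is a supergradient, so $s_z(\abar)=H_p\ge0$.

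Since $m_z$ is continuous and monotone, differentiating \eqref{hjb} gives $s_z\,dm_z=E_z\,da$ as measures. This proves the claim where $s_z\ne0$. If $s_z(a)=0$, then $s_z\le rh$ on $[a,a+h]$, where the positive measure $-dm_z$ has mass $o(1)$. Thus $-\int_a^{a+h}E_z\le o(h)$, and $E_z(a)\ge0$. If also $a>\abar$, the same argument on $[a-h,a]$ gives $E_z(a)\le0$.

Finally, at $a>\abar$, the state with the largest $m_z$ has $E_z>0$ and hence $s_z<0$. So the lowest consumption exceeds $ra+y_L$.
\end{proof}

I compare functions of the form $f(a)=\Phi(a,m_z(\chi(a)))$. Here $\Phi$ is $C^1$ with $\Phi_m>0$, and $\chi$ is affine with slope $\mu>0$ and $\chi(\abar)\ge\abar$. Define the \emph{velocity} and the \emph{drift} of $f$ by
\[
v=s_z(\chi(a))/\mu,\qquad d=\Phi_av+\Phi_mE_z(\chi(a)).
\]
By Lemma \ref{l1}, $d=vf'$ where $v\ne0$. Where $v=0$, one has $d\ge0$, with equality if $a>\abar$.

\begin{lemma}\label{l2}
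Let $f$ and $\tilde f$ be two such functions, possibly from different problems, with $\chi(a)=a$ for $f$. Suppose that $a_0$ maximizes $\tilde f-f$ over $[\abar,\infty)$, or over an interval $[\abar,B]$ with both velocities negative at $B$. If $\tilde v>v$ at $a_0$ and the Dini derivatives of $f$ at $a_0$ are at most $-\ell\le0$, then $\tilde d-d\le-\ell(\tilde v-v)$ at $a_0$.
\end{lemma}

\begin{proof}
It suffices to find $p\le-\ell$ with $d\ge vp$ and $\tilde d\le\tilde vp$. At an interior point, take $p=f'$ if $v\ne0$ and $p=\tilde f'$ otherwise. Both relations then hold with equality. At $\abar$ one has $\tilde v>v\ge0$, and $p=\tilde f'$ works because it is at most every right Dini derivative of $f$. At $B$, take $p=f'\le\tilde f'$.
\end{proof}

From now on maxima are taken over both wealth and the state, so that $\Lambda(\tilde f-f)\le0$ at a maximum. Since $m\to0$ at infinity, a positive supremum of a difference of marginal values is attained.

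\begin{lemma}\label{l3}
(i) Raising incomes, with $\Lambda$ fixed, weakly raises consumption. Under CARA utility, adding a constant to all incomes adds that constant to consumption.

(ii) Let Assumption \ref{a2} hold, and put $\bar\tau=\tau_0+\alpha y_H$ and $\Theta(a)=\alpha a+\bar\tau/r>0$. Then $\ln m_z+\int da/\Theta$ is nonincreasing, and $c_z(a)\le ra+y_H+\delta\Theta(a)$.
\end{lemma}

\begin{proof}
(i) Let $\hat m$ belong to the higher incomes. At a positive maximum of $\hat m-m$ one has $\hat s>s$. Lemma \ref{l2} with $\ell=0$ gives $(\delta-\Lambda)(\hat m-m)\le0$, a contradiction. This argument uses only monotonicity and the properties of $m$ and $s$ in Lemma \ref{l1}, so those properties determine $m$. Under CARA utility they are preserved when a constant is added to income and consumption.

(ii) For $t>0$, let $h=\int_0^te^{\alpha x}dx$ and $\chi(a)=a+h\Theta(a)$. The slope of $\chi$ is $\mu=1+\alpha h$. Suppose that $\tilde f-f=e^tm(\chi)-m$ has a positive maximum. There,
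\[
c(\chi)<I(e^{-t}u'(c))\le\mu c+h\tau_0,
\]
because $t\mapsto I(e^{-t}u'(c))$ solves $\dot x=\tau(x)\le\tau_0+\alpha x$. Therefore
\[
s(\chi)-\mu s>h\bar\tau-\alpha hy_z-h\tau_0\ge0 .
\]
Lemma \ref{l2} gives $(\delta-\Lambda)(\tilde f-f)\le0$, a contradiction. So $m(\chi)\le e^{-t}m$. As $t\downarrow0$, this bounds the upper right Dini derivative of $\ln m$ by $-1/\Theta$, which proves the first claim.

The state with the highest consumption has $E_z\le\delta m_z$. If it dissaves, then $S_z=E_z/|m_z'|\le\delta\Theta$. This proves the second claim.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{pB}

(i) For use in Appendix \ref{pG}, I allow a deterministic income path $y(t)$ that is Lipschitz and eventually constant, provided that the slope of $\ln u'(y(t)+r\abar)-\delta t$ is bounded above by a negative constant. In $\mathcal A$ and $N$, read $y(t)$ for $y$.

Follow the Euler path until it meets $y(t)+r\abar$ at time $T$, and consume $y(t)+r\abar$ afterwards. From wealth $\mathcal A(c,r)$ this plan is feasible, and wealth equals $\abar$ from $T$ on. The multiplier $M_t=e^{-\delta t}u'(c_t)$ is constant before $T$ and decreasing after $T$. Take any feasible plan $(\hat c,\hat a)$, from any initial wealth, and let $G_t=e^{-rt}(\hat a_t-a_t)$. Then $G_t\ge0$ for $t\ge T$. For $t_1\ge T$, concavity and integration by parts give
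\[
\int_0^{t_1}e^{-\rho t}[u(\hat c_t)-u(c_t)]\,dt\le M_0G_0-M_{t_1}G_{t_1}+\int_T^{t_1}G\,dM\le u'(c)G_0 .
\]
So the plan is optimal and $u'(c)$ is a supergradient of the value function.

The time $T$ is locally Lipschitz in $(c,r)$, and the expression for $\mathcal A$ has zero derivative in $T$. Also $\p_cc_t=\tau(c_t)/\tau(c)$ and $\p_rc_t=t\tau(c_t)$. So $\mathcal A$ is $C^1$ for $T>0$, with
\[
\p_c\mathcal A=\frac1{\tau(c)}\int_0^Te^{-rt}\tau(c_t)\,dt>0,\qquad \p_r\mathcal A=-N .
\]
As $c$ grows, $\mathcal A$ runs from $\abar$ to infinity. The supergradient is therefore continuous in wealth, so it is the derivative. Equation \eqref{dcdr} follows.

(ii) Since $\dot c_t=-\delta\tau(c_t)$, integration by parts in $\mathcal A$ gives $S=\delta\int_0^Te^{-rt}\tau(c_t)\,dt$. Under HARA utility $\tau(c_t)=\tau(c)e^{-\alpha\delta t}$, so
\[
(r+\alpha\delta)S=\delta[\tau(c)-e^{-rT}\tau(r\abar+y)].
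\]
Define $w=e^{-rT}\tau(r\abar+y)/\tau(ra+y)\in(0,1]$. Substituting $\tau(c)=\tau(ra+y)+\alpha S$ gives the first formula in \eqref{hara}, and also $\tau(c)=\tau(ra+y)(1-\theta w)/(1-\theta)$. If $\alpha>0$, eliminate $T$ using $e^{\alpha\delta T}=\tau(c)/\tau(r\abar+y)$ to obtain
\[
w(1-\theta w)^{(1-\theta)/\theta}=\xi .
\]
If $\alpha=0$, use $c=r\abar+y+\delta\tau_0T$ to obtain $we^{-w}=\xi$. In both cases the left side is analytic on $[0,1]$, with positive derivative on $[0,1)$. Lagrange inversion gives the series in \eqref{hara}. Its coefficients are positive, so by Pringsheim's theorem it converges for every $\xi$ corresponding to $w<1$. Monotone convergence covers $w=1$. \qed

\section{Proof of Theorem \ref{t2}}\label{pC}

Let $g=(\tilde m-m)/\eps$ and $\nu=-\int_0^1I'(m+t(\tilde m-m))\,dt>0$, so that $\tilde c-c=-\eps\nu g$. For any income chain, wherever all states dissave at both rates, \eqref{EE} gives
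\begin{equation}\label{geq}
\tilde Sg'-\Lambda g+\omega g=m+am',\qquad \omega=\tilde\delta-\nu m'>0 .
\end{equation}
With constant income this holds on $(\abar,\infty)$, with $\Lambda g=0$. It also holds for $\eps=0$, with $g=\p m/\p r$, by differentiating $Sm'=-\delta m$ in $r$. Write $\phi(c)=c-y-\tau(c)$.

\textbf{Step 1: (a) implies (b) and (c).} The right side of \eqref{geq} equals $mP/S$, where $P=S-\delta a=c-y-\rho a$. From $c'=\delta\tau(c)/S$ and $T'=1/S$ one finds
\[
(e^{rT}P)'=-\delta e^{rT}\phi(c)/S .
\]
Now $P(\abar)\ge0$, and $\phi(c)<0$ for $c\le y$. By (a), $e^{rT}P$ is therefore strictly increasing near $\abar$, nondecreasing up to some point, and nonincreasing afterwards. So there are $\abar<a_1\le a_2\le\infty$ such that $P>0$ on $(\abar,a_1)$, $P=0$ between $a_1$ and $a_2$, and $P<0$ beyond $a_2$. Since $P=S-\delta a$, one has $a_1>0$.

If $\eps>0$, then $g(\abar)\ge0$. A negative minimum of $g$ over $[\abar,a]$ with $a<a_1$ would have $g'\le0$, contradicting \eqref{geq}. So $g\ge0$ on $(\abar,a_1)$. This extends to $\eps=0$ because $a_1$ does not depend on $\eps$.

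The derivative of $g\exp\int(\omega/\tilde S)$ has the sign of $P$. Hence $g>0$ for $\abar<a\le a_2$, and beyond $a_2$ it has at most one zero, at which $g'<0$. This gives (b) and (c), with positive thresholds. Under Assumption \ref{a2}, Theorem \ref{t3} gives $g\le0$ at large wealth, so the thresholds are finite.

\textbf{Step 2: necessity.} If (a) fails, there are $y<c^1<c^2$ with $\phi(c^1)>0>\phi(c^2)$. Fix any $\abar\in(-y/\rho,0]$. As $r\uparrow\rho$ with $c>y$ fixed, $T\to\infty$ and $c_t\to c$, so $N\to\phi(c)/\rho^2$. Thus $\p_r\mathcal A(c^1,r)<0<\p_r\mathcal A(c^2,r)$ for all rates near $\rho$. At such rates, both the marginal and the finite response are positive at $\mathcal A(c^1,r)$ and negative at the larger wealth $\mathcal A(c^2,r)$. \qed

\section{Proof of Theorem \ref{t3}}\label{pD}

Put $\kappa=r+\alpha\delta$ and $\chi(a)=\mu a+(1-\mu)A$. Since $A>0$, one has $\chi(\abar)>\abar$. The definitions and Lemma \ref{l3}(ii) give
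\[
(1-\mu)\kappa=\eps\mu(1-\alpha),\qquad
c_z-y_z\le\kappa a+\Delta+\frac{\delta\bar\tau}r,\qquad
\tilde rA-\Delta-\frac{\delta\bar\tau}{r}=\frac{\kappa\bar\tau}{(1-\alpha)r}.
\]
Suppose that $\tilde f-f=\tilde m(\chi)-m$ has a positive maximum. There $\tilde c(\chi)<c$, so
\begin{align*}
\mu(\tilde v-v)=\tilde s(\chi)-\mu s&>\eps\mu a+(1-\mu)\,[\tilde rA-(c-y_z)]\\
&\ge\eps\mu a+(1-\mu)\kappa\Big[\frac{\bar\tau}{(1-\alpha)r}-a\Big]=\eps\mu\,\Theta(a).
\end{align*}
By Lemma \ref{l3}(ii), Lemma \ref{l2} applies with $\ell=m/\Theta$. It gives $\tilde d-d<-\eps m$. But
\[
\tilde d-d=(\tilde\delta-\Lambda)(\tilde f-f)-\eps m>-\eps m .
\]
This contradiction proves $\tilde c(\chi)\ge c$. If $a>A$, then $\chi(a)<a$, and $\tilde c$ is strictly increasing by Lemma \ref{l3}(ii). \qed

\section{Proof of Theorem \ref{t4}}\label{pE}

Choose units so that $\gamma=1$. Put $x_z=y_z-y_L\in[0,\Delta]$ and $b_z=c_z-ra-y_L-\delta/r$. By Lemmas \ref{l1} and \ref{l3}, $b_z$ is nondecreasing in $a$ and lies in $[-\delta/r,\Delta]$. Saving is $s_z=x_z-b_z-\delta/r$, and the drift of $-b_z$ is
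\begin{equation}\label{bdrift}
r(x_z-b_z)-\Sigma_z,\qquad \Sigma_z=\sum_{j\ne z}\lambda_{zj}(e^{b_z-b_j}-1).
\end{equation}
This drift converges as $a\to\infty$. Its limit is zero, because it equals the integrable function $-s_zb_z'$ almost everywhere. Finally,
\begin{equation}\label{cb}
\tilde c-c=\eps\Big(a-\frac{\rho}{r\tilde r}\Big)+\tilde b-b .
\end{equation}

\textbf{Step 1: a barrier.} Write $\Psi=\Psi(\Delta)$. Let $\beta$ be the root in the definition of $\Psi$ if $\Delta>1$, and let $\beta=\Delta$ otherwise. On $(-\infty,\Delta]$ define
\[
J(b)=\begin{cases}\Psi,& b\le\Psi,\\ b\ln(e\Psi/b),&\Psi<b\le\beta,\\ \beta-1+(1-e^{b-\beta})/\beta,&\beta<b\le\Delta .\end{cases}
\]
This function is $C^1$ and nonincreasing, with $J(\Delta)=0$. It satisfies
\begin{equation}\label{J}
J''\le J'\ \text{ piecewise},\qquad J\ge(b-x)(1+J')\ \text{ for all }x\in[0,\Delta].
\end{equation}
The first inequality is an equality on the outer pieces. On the middle piece it reads $b\ln(b/\Psi)\le1$, which holds at $b=\beta$ and hence throughout.

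The second inequality is affine in $x$, so it suffices to check the endpoints. For $x=\Delta$, concavity and $J(\Delta)=0$ give $J\ge(b-\Delta)J'\ge(b-\Delta)(1+J')$. For $x=0$, the difference $J-b(1+J')$ is nonnegative on the first piece and zero on the second. On the third its derivative is $be^{b-\beta}/\beta-1\ge0$.

\textbf{Step 2: proof of (i).} Fix $\eta>0$. Let $k=(J+\eta)/r$ and $\varphi(b)=-b+\ln(1+\eps k(b))$. I claim that, for small $\eps$, $\tilde f=-\tilde b$ lies below $f=\varphi(b)$.

Otherwise $\tilde f-f$ has a positive maximum on $[\abar,\infty]$. There $\tilde b<b$, so $\tilde s>s$. Since $f$ is nonincreasing in $a$, Lemma \ref{l2} gives
\[
\tilde r(x-\tilde b)-\tilde\Sigma\le-\varphi'(b)\,[r(x-b)-\Sigma].
\]
This also holds if the maximum is at infinity, where both sides vanish. Because $J''\le J'$, the quantity $e^{\varphi(b)}$ is a concave function of $e^{-b}$. Maximality over states and this concavity give
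\[
\tilde\Sigma_z\le\sum_{j\ne z}\lambda_{zj}(e^{f_j-f_z}-1)\le-\varphi'(b_z)\Sigma_z .
\]
Hence $\tilde r(x-\tilde b)\le-\varphi'(b)\,r(x-b)$. Substitute $-\tilde b>\varphi(b)$ and divide by $\eps$ to get
\[
J+\eta<(b-x)(1+J')+O(\eps).
\]
The error is uniform for $r$ in compact subsets of $(0,\rho)$. For small $\eps$ this contradicts \eqref{J}, which proves the claim.

The claim gives $\tilde b-b\ge-\eps(\Psi+\eta)/r$. For an arbitrary rate increase, sum this over finer and finer partitions and let $\eta\downarrow0$. The result is $\tilde b-b\ge-\Psi\ln(\tilde r/r)$, and (i) follows from \eqref{cb}.

\textbf{Step 3: proof of (ii).} The change $(a,\abar,y_z)\mapsto(a-h,\abar-h,y_z+rh)$ leaves the problem unchanged. With Lemma \ref{l3}(i), this shows that $b$ depends on wealth and income only through $a-\abar$ and the $x_z$. Taking $\abar\to-\infty$ with $y_L>\rho|\abar|$, I may therefore replace $b$ and $\tilde b$ by their limits at infinity, where \eqref{bdrift} vanishes.

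Let the chain pass through $K$ states with income $y_L$, leaving each at rate $K/t_0$, and then enter a state $*$. At any interest rate $q$, the limits satisfy
\[
b_{z+1}=b_z-\ln(1-qt_0b_z/K)=(1+qt_0/K)\,b_z+O(K^{-2}).
\]
So $b_1\to e^{-qt_0}b_*(q)$ as $K\to\infty$.

If $\Delta\le1$, let $*$ be absorbing with income $y_H$, so that $b_*=\Delta$, and take $t_0=1/r$.

If $\Delta>1$, let $*$ have income $y_L$ and lead at rate $\lambda$ to an absorbing state with income $y_H$. Then $qb_*=\lambda(1-e^{b_*-\Delta})$. Choose $\lambda$ so that $b_*(r)=\beta$. This gives $\lambda e^{\beta-\Delta}=r/(\beta-1)$ and hence $b_*'(r)=-(\beta-1)/r$. Take $t_0=1/(r\beta)$.

In both cases the derivative of $e^{-qt_0}b_*(q)$ at $q=r$ is $-\Psi/r$. The limiting value of \eqref{cb} in state $1$ is thus $\eps[a-A^*(r)]+o(\eps)$, which is negative for small $\eps$. For such an $\eps$, take $K$ large and then $|\abar|$ large. \qed

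\section{Proof of Theorem \ref{t5}}\label{pF}

The proof needs a derivative estimate that does not depend on the transition rates. Deriving such estimates from a resolvent bound is the maximal regularity method of de Simon (1964). I use the maximum norm on vectors.

\begin{lemma}\label{l4}
There is $K_n$ such that $\|f'\|_{L^p}\le K_n\|f'-\Lambda f\|_{L^p}$ for $p\in\{2,4\}$, every $n$-state generator $\Lambda$ and every $f\in C_c^1(\mathbb R;\mathbb R^n)$.
\end{lemma}

\begin{proof}
Every eigenvalue $\zeta$ of an $n\times n$ stochastic matrix with $n\ge3$ satisfies $\operatorname{Re}\zeta+|\operatorname{Im}\zeta|\tan(\pi/n)\le1$ (Dmitriev and Dynkin, 1946). For $n\le2$ the eigenvalues are real. Apply this to $\mathrm{Id}+h\Lambda$ with $h$ small. The eigenvalues $\zeta_k$ of $\Lambda$ then lie in a fixed sector of half-angle less than $\pi/2$ around the negative axis. So $2+|\zeta_k|\le C_n|\pm i-\zeta_k|$, where $C_n$ denotes constants depending only on $n$.

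For real $x\in[1,2]$, the matrix $x(x-\Lambda)^{-1}$ is stochastic. Hence the adjugate of $x-\Lambda$ has norm at most $\prod_k(2+|\zeta_k|)$. The adjugate is a polynomial in $x$ of degree less than $n$, so by interpolation the same bound holds at $x=\pm i$, up to a factor $C_n$. Dividing by the determinant gives $\|(\pm i-\Lambda)^{-1}\|\le C_n$.

Positive multiples of generators are generators. Therefore $M(\xi)=i\xi(i\xi-\Lambda)^{-1}$ is bounded by $C_n$ for real $\xi\ne0$, and so is $\xi M'=M-M^2$. By Mikhlin's theorem, bounds on $M$ and $\xi M'$ bound the norm of $M$ as a Fourier multiplier on $L^p(\mathbb R)$ for $1<p<\infty$. This multiplier maps $f'-\Lambda f$ to $f'$.
\end{proof}

Suppose that the theorem fails along a sequence of problems with $\max_z|y_z-y|\to0$. Pass to a subsequence along which $r$ and $\tilde r$ converge. A superscript $0$ denotes the constant-income problem at the limiting rates. If these coincide, $g^0$ means $\p m^0/\p r$. Fix $B$ such that $B-2$ exceeds every bound $A$ along the sequence.

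By Lemma \ref{l3}(i), consumption lies between the constant-income solutions for $y_L$ and $y_H$. So by Theorem \ref{t1}, $c_z\to c^0$ and $\tilde c_z\to\tilde c^0$ uniformly on $[\abar,B]$. In particular, on each compact subset of $(\abar,B]$ all states eventually dissave. The statements below hold far enough along the sequence.

\textbf{Step 1: $|g|\le C$ on $[\abar,B]$.} Consumption stays in a compact set, on which $u'$ is Lipschitz. Consider a positive maximum of $\tilde m-m$. If $\tilde s\le s$ there, then $c-\tilde c\le\eps|\abar|$. Otherwise Lemma \ref{l2} and \eqref{EE} give $\tilde\delta(\tilde m-m)\le\eps m$.

At a nonnegative maximum of $m-\tilde m$, \eqref{EE} gives $E-\tilde E\ge\eps m$. Lemma \ref{l2}, with the two problems exchanged, then forces $s\le\tilde s$. So at such a point
\begin{equation}\label{nn}
E-\tilde E\ge\eps m,\qquad 0\le\tilde c-c\le\eps a .
\end{equation}
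These bounds prove the claim. They also apply with constant income, so $|g^0|\le C$.

\textbf{Step 2: $g>0$ on $(\abar,a_1]$ for a fixed $a_1>\abar$.} If $\abar<0$, take $a_1=\abar/2$. By \eqref{nn}, $m-\tilde m$ has no nonnegative maximum on $[\abar,a_1]$.

If $\abar=0$, let $\tau_*>0$ bound $\tau$ from below on the compact range of consumption. Choose $a_1>0$ so that $c_z-y_z<\tau_*/2$ on $[0,a_1]$ at both rates. For $\mu<1$ near $1$, suppose that $\sqrt\mu\,m(\mu a)-m(a)$ has a positive maximum on $[0,a_1]$. There $c(a)-c(\mu a)>(1-\mu)\tau_*/2$, so
\[
s(\mu a)-\mu s(a)=c(a)-c(\mu a)-(1-\mu)(c(a)-y_z)>0 .
\]
Lemma \ref{l2} gives a contradiction, as in Lemma \ref{l3}. Thus $\sqrt a\,m$ is nondecreasing on $[0,a_1]$, and so is $\sqrt a\,\tilde m$.

If $g\le0$ somewhere on $(0,a_1]$, then by \eqref{nn} $m-\tilde m$ has a nonnegative maximum over $[0,a_1]$ at some $a>0$, where $-\eps a\le s-\tilde s\le0$. As in the proof of Lemma \ref{l2}, $E-\tilde E\le(s-\tilde s)p$, where $p$ is $m'$ or $\tilde m'$, or zero if both velocities vanish. Since $-m/(2a)\le p\le0$, this gives $E-\tilde E\le\eps m/2$, contradicting \eqref{nn}.

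\textbf{Step 3: interior estimates.} Near any point of $(\abar,B)$ there is a constant $\bar S>0$ with $|S_z-\bar S|\le\bar S/(2K_n)$ for all $z$. Lemma \ref{l4}, applied to $\Lambda/\bar S$, gives
\[
\bar S\|f'\|_{L^p}\le2K_n\|Sf'-\Lambda f\|_{L^p}
\]
for $f$ supported there. Multiplying by a scalar cutoff shows that local $L^p$ bounds on $f$ and $Sf'-\Lambda f$ give a local $L^p$ bound on $f'$. The same is true with $\tilde S$.

Apply this first to $Sm'-\Lambda m=-\delta m$, to bound $m'$ in $L^4_{\rm loc}$. That equation also shows that $m$ is $C^2$, with
\[
Sm''-\Lambda m'=-(\delta+S')m',\qquad S'=I'(m)m'-r .
\]
So $m''$ is bounded in $L^2_{\rm loc}$, and likewise $\tilde m''$. Thus $m$ and $\tilde m$ converge in $C^1_{\rm loc}$. Next, \eqref{geq} and Step 1 bound $g'$ in $L^2_{\rm loc}$. Differentiating \eqref{geq} gives
\[
\tilde Sg''-\Lambda g'=2m'+am''-(\tilde S'+\omega)g'-\omega'g .
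\]
The right side is bounded in $L^2_{\rm loc}$ because $I$ is $C^2$. Hence the $g'$ are locally bounded and equicontinuous.

\textbf{Step 4: the limit.} Let $D=\max_z|g_z-g^0|$. Subtract the equation for $g^0$ from \eqref{geq}, and evaluate at a maximizing state. Since $\Lambda g^0=0$, this gives $D'\le-(\omega^0/\tilde S^0)D+o(1)$ almost everywhere, uniformly on compact subsets of $(\abar,B)$. Therefore
\[
\limsup D(a)\le2C\exp\Big(-\int_{a_2}^a\omega^0/\tilde S^0\Big)\qquad\text{for }\abar<a_2<a<B .
\]
With constant income, $SS'\le\delta\tau(c)$, so $S^0$ and $\tilde S^0$ are $O(\sqrt{a-\abar})$. Also $\omega^0\ge\nu^0\delta m^0/S^0$. The integral thus diverges as $a_2\downarrow\abar$. With Step 3, $g_z\to g^0$ in $C^1$ on $[a_1,B-1]$.

By Appendix \ref{pC} and Theorem \ref{t3}, $g^0$ has exactly one zero in $(\abar,\infty)$. It lies in $(0,B-2]$, and the slope there is negative. Shrink $a_1$ so that it lies below this zero. Then each $g_z$ eventually has exactly one zero in $[a_1,B-1]$, which is positive and at which $g_z$ changes sign. Moreover $g_z>0$ on $(\abar,a_1]$ by Step 2, and $g_z<0$ beyond $B-1$ by Theorem \ref{t3}. This contradicts the choice of the sequence. \qed

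\section{Proof of Theorem \ref{t6}}\label{pG}

\subsection{Two income states}

Begin with $\abar=0$ and write $y^\pm=y\pm\sigma$. Fix $r_0\in(0,r)$ and $r_2\in(r_1,\rho)$, and let $\lambda\to\infty$.
\begin{itemize}
\item For CRRA utility, take $u=c^{1-\gamma}/(1-\gamma)$, $y=1$ and $y^-=\lambda^{-3/(\gamma-1)}$.
\item For CARA utility, take $\sigma=3\ln\lambda/\gamma$ and $y=1+\sigma$, and normalize $u=-e^{-\gamma(c-y)}$.
\end{itemize}
In both cases $u<0$, $u(y^-)=\lambda^3u(y)$, $\sigma=O(\ln\lambda)$ and $\tau u'=(1-\alpha)|u|$. The value $V^0(a;q)$ with constant income $y$ and interest rate $q$ does not depend on $\lambda$. All value functions vanish at infinity and are nondecreasing in $q$. For rates $q_1<q_2$, define
\[
D[q_1,q_2]=\frac{V(\cdot\,;q_2)-V(\cdot\,;q_1)}{q_2-q_1}\ge0 .
\]
Let $D$ be the low-state component of $D[r,\tilde r]$. The low-state response has the sign of $-D'$. I show that $D$ is large near zero, small a little further on, and larger again at $a=1$.

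\textbf{Step 1: convergence of values.} From the low state, expected income is at most $y$. Averaging a plan and applying Jensen's inequality gives $V_-(a;q)\le V^0(a;q)$.

For a lower bound, write income as $y+\sigma Z_t$ with $Z_t=\pm1$. The discounted income surprise is
\[
X_t=\sigma\int_0^te^{-rs}Z_s\,ds=\frac{\sigma\,(Z_0-e^{-rt}Z_t+Y_t)}{r+2\lambda},\qquad Y_t=\int_0^te^{-rs}(dZ_s+2\lambda Z_s\,ds).
\]
The martingale $Y$ has total quadratic variation $4\sum_ie^{-2rT_i}$, where the $T_i$ are Poisson times with rate $\lambda$. The fourth moment of this sum is $O(\lambda^4)$. The Burkholder--Davis--Gundy inequality therefore gives $\mathbb E\sup_t|X_t|^8=O(\sigma^8\lambda^{-4})$.

From wealth $a>\eta>0$, follow the constant-income plan for wealth $a-\eta$ until $X_t=-\eta$, and consume $y^-$ afterwards. This plan is feasible. The switch has probability $o(\lambda^{-3})$ and costs at most $\lambda^3|u(y)|/\rho$. Letting $\eta\downarrow0$ gives $\liminf V_\pm(a;r)\ge V^0(a;r)$ for $a>0$.

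\textbf{Step 2: comparing difference quotients.} Fix $q\in[r,r_1]$, with policies $c$ and $s$, and let $\mathcal LF=\rho F-sF'-\Lambda F$. If $F$ is $C^1$, vanishes at infinity and satisfies $\mathcal LF\le\rho\eta$ with $\eta\ge0$, then $F\le\eta$. Indeed $\mathcal LF\ge\rho F$ at a maximum, since $s(\abar)\ge0$.

Equation \eqref{hjb} at rate $x$ gives $\mathcal LV(\cdot\,;x)\ge u(c+(x-q)a)$, with equality at $x=q$. So for $r_0\le q_1<q<q_2\le r_2$,
\begin{equation}\label{LD}
\mathcal LD[q_1,q]\le a\,u'(c-(q-r_0)a),\qquad \mathcal LD[q,q_2]\ge a\,u'(c+(r_2-q)a).
\end{equation}
For each $\eta>0$ there is $C_\eta$, independent of $q$ and of large $\lambda$, such that the first right side is at most $\rho\eta$ plus $C_\eta$ times the second. For CRRA utility, their ratio is at most $(r_2/r_0)^\gamma$, because $c\ge qa$. For CARA utility, the ratio is $e^{\gamma(r_2-r_0)a}$, which is bounded on bounded sets. For $a\ge1$, Lemma \ref{l3}(ii) bounds the first right side by $a\,m(1)e^{\gamma q-\gamma r_0a}$. This is uniformly small for large $a$, since $m_z(1)\le2|V_z(\tfrac12;r)|$ is bounded by Step 1. Hence
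\begin{equation}\label{DD}
D[q_1,q]\le\eta+C_\eta D[q,q_2].
\end{equation}

Apply \eqref{DD} to the rates $(r_0,r,\tilde r)$, with $\eta$ small. Since $V^0(1;r)>V^0(1;r_0)$, Step 1 gives a constant $h>0$ such that $D(1)\ge2h$ for all large $\lambda$ and all $\tilde r\in(r,r_1]$.

Next apply \eqref{DD} to $(r,\tilde r,r_2)$, with $\eta=h/2$:
\[
D(a)\le\frac h2+C_{h/2}\,\frac{V^0(a;r_2)-V_-(a;r)}{r_2-r_1}.
\]
Since $V^0(0;q)=u(y)/\rho$ for every $q$, there is $a_1\in(0,1)$ such that $D(a_1)\le h$ for all large $\lambda$ and all $\tilde r$.

\textbf{Step 3: near the constraint.} Take $q=r$ and $\lambda\ge\rho$. Put $\tau_-=\tau(y^-)$ and $a_0=\tau_-/\lambda$, which tends to zero. By Lemma \ref{l1}, low-state dissaving satisfies $S\ge0$ and $S(0)=0$. Let $\bar S$ be its maximum on $[0,a_0]$. Where $S>0$ on this interval,
\[
SS'\le(\delta+\lambda)\tau(c_-)\le2\lambda(2\tau_-+\bar S).
\]
So $\bar S^2\le4\tau_-(2\tau_-+\bar S)$, which gives $\bar S\le6\tau_-$. Thus $c_-+(r_2-r)a\le y^-+7\tau_-$. Since $\tau$ is nondecreasing and the high-state component of $D[r,\tilde r]$ is nonnegative, \eqref{LD} gives
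\[
2\lambda D+SD'\ge e^{-7}a\,u'(y^-)\quad\text{on }[0,a_0].
\]
Let $M=\max_{[0,a_0]}D$. By the mean value theorem, $|D'|\le2M/a_0$ at some point of $(a_0/2,a_0)$. At that point,
\[
14\lambda M\ge\frac{e^{-7}\tau_-u'(y^-)}{2\lambda}=\tfrac12e^{-7}(1-\alpha)|u(y)|\,\lambda^2 .
\]
So $M\to\infty$, uniformly in $\tilde r$.

Fix $\lambda$ so large that $a_0<a_1$ and $M\ge2h$. At three increasing points of $[0,1]$, the function $D$ is at least $2h$, at most $h$, and at least $2h$. Hence $D'$ is at most $-h$ somewhere in $(0,a_1)$ and at least $h$ somewhere in $(a_1,1)$. At a fixed wealth level above $\sup_{\tilde r}A$, Theorem \ref{t3} and Lemma \ref{l3}(ii) give a response of at least a positive multiple of $\eps$. This is the pattern $+,-,+$.

\textbf{Step 4: a negative borrowing limit.} Take $\abar<0$ and incomes $y^\pm-r\abar$. In the variable $a-\abar$, the problem at rate $r$ is unchanged. The problem at rate $\tilde r$ is the previous one with incomes lowered by $\eps|\abar|$. By \eqref{hjb} and the maximum principle of Step 2, its value falls by at most $\eps|\abar|\,u'(y^--\eps|\abar|)/\rho$. For small $|\abar|$, the function $D$ therefore changes by less than $h/3$, uniformly in $\tilde r$. The pattern $+,-,+$ persists, with values of order $\eps$. At the constraint, Lemma \ref{l1} shows that the low-state response is $\eps\abar<0$. This proves (i).

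\subsection{Many income states}

I first construct a deterministic income path. Shrink $\sigma$ so that $y-\sigma+r\abar>0$. Given disjoint intervals $[t_i,t_i+\eta]$ for $i=1,\dots,k$, let $L(t)$ be their total length before time $t$. For $\vartheta\in(0,1]$, define $y(t)$ by
\[
u'(y(t)+r\abar)=u'(y+r\abar)\,e^{\vartheta\delta L(t)} .
\]
Fix $\eta$ so small that $y(t)\ge y-\sigma$ wherever the intervals are placed. Let $N(T)$ be the expression in \eqref{dcdr}, with income $y(t)$ and the Euler path that ends at $y(T)+r\abar$. It depends only on income up to time $T$.

Take $\vartheta=1$ first. While $T$ moves inside one of the intervals, the Euler path does not change, so
\[
N'(T)=e^{-rT}[\abar-T\tau(c_T)]<0 .
\]
Place the intervals in turn. Before interval $i$ is placed, $N$ is negative at the end of interval $i-1$, or at small $T>0$ if $i=1$. Also $N(T)\to\infty$, because $c_t-\tau(c_t)\ge(1-\alpha)c_t-\tau_0$ and $c_t\to\infty$ as $T\to\infty$. Put $t_i$ slightly above the largest zero of $N$. The fall of $N$ over the new interval stays bounded away from zero as $t_i$ approaches that zero. So one can arrange $N(t_i)>0>N(t_i+\eta)$.

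These $2k$ signs persist for some $\vartheta<1$. For that $\vartheta$, Appendix \ref{pB} applies at all rates near $r$, and $T$ increases with wealth. Hence, for every $\tilde r$ close enough to $r$, the response alternates in sign at $2k$ wealth levels. Fix such a $\tilde r$, and write $V^d$ for the deterministic value at a rate $q\in\{r,\tilde r\}$.

Let $\Pi_t$ be a Poisson process with rate $\lambda$, started at $0$ and stopped once it exceeds $\lambda(t_k+\eta)$. It is a finite chain. Give it income $y(\Pi_t/\lambda)$. As $\lambda\to\infty$,
\[
\zeta_\lambda=\mathbb E\int_0^\infty e^{-qt}\,|y(\Pi_t/\lambda)-y(t)|\,dt\to0 .
\]
By Jensen's inequality, the value in the initial state is at most $V^d(a+\zeta_\lambda)$. For a lower bound, follow the deterministic plan for wealth $a-h$ until the discounted income shortfall reaches $h$, and consume $y-\sigma+q\abar$ afterwards. This yields at least $V^d(a-h)-O(\zeta_\lambda/h)$.

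So the values converge to $V^d$ on $(\abar,\infty)$ at both rates. They are concave and $V^d$ is differentiable, so their derivatives converge too. The $2k$ alternating signs therefore persist for large $\lambda$. This proves (ii). \qed

\end{document}
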